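\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{eucal}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{assumption}[subsection]{Basic Assumption}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\TQ}{\mathsf{TQ}}
\newcommand{\capO}{\mathcal{O}}
\newcommand{\capR}{\mathcal{R}}
\newcommand{\Nk}{\mathsf{N}_\kappa}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\Map}{Map}

\title[A T-nilpotent Whitehead theorem for $\TQ$-homology]{A T-nilpotent Whitehead theorem for $\TQ$-homology of structured ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper extends the Whitehead theorem for topological Quillen homology, or $\TQ$-homology, to structured ring spectra that are not $\TQ$-local. The setting is that of algebras over an operad in modules over a commutative ring spectrum. Our main result is that $\TQ$-homology detects weak equivalences between connective algebras whose $\pi_0$ acts T-nilpotently, in the sense of Bass, on the homotopy groups. A converse determines exactly which $\pi_0$ force the Whitehead theorem to hold. We also prove two Whitehead theorems that need no connectivity; one contains Zhang's homotopy pro-nilpotent theorem for every operad.
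\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\capR$ is a commutative monoid in symmetric spectra \cite{HSS} and $\capO$ is an operad in $\capR$-modules with $\capO[0]=*$. The structured ring spectra we study are the $\capO$-algebras; non-unital $E_k$ algebras are the basic examples. A spectrum, algebra, or operad is \emph{connective} if it is $(-1)$-connected.

The topological Quillen homology $\TQ(X)$ of an $\capO$-algebra $X$ is its derived indecomposable quotient; see \cite{Quillen, Basterra, HH}. A $\TQ$-Whitehead theorem gives conditions under which a \emph{$\TQ$-equivalence}, that is, a map $f$ with $\TQ(f)$ a weak equivalence, must itself be a weak equivalence. Harper and Hess \cite{HH} prove one for $0$-connected algebras over a connective operad; graded versions appear in \cite[Section 11]{GKRW}. Ching and Harper \cite{CH} prove one for nilpotent algebras, with no connectivity assumption. Zhang \cite{Zhang} extends both to homotopy limits of nilpotent algebras, by showing that these are $\TQ$-local in the sense of \cite{HZ}. His argument also covers the pronilpotent algebras of Francis and Gaitsgory \cite{FG} and the nilcomplete algebras of Heuts \cite{Heuts}. All of these $\capO$-algebras are $\TQ$-local, and for local algebras the Whitehead theorem is formal.

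Here we go outside the class of $\TQ$-local algebras. The operations of $\capO$, with all inputs but one fixed in $\pi_0X$, give operators on each $\pi_nX$. Nilpotence bounds the length of a nonzero composite of such operators. We replace it by the \emph{T-nilpotence} of Bass \cite{Bass}, which asks only that along each infinite sequence of operators the composites eventually vanish. One of the two algebras need only be \emph{hypocentral}, a condition weaker than residual nilpotence (Definition \ref{defn:T}). T-nilpotent algebras are in general not $\TQ$-local (Theorem \ref{thm:nonlocal}).

Our argument uses no completion tower. Following Stallings \cite{Stallings} and Dror \cite{Dror} for groups and spaces, we show that the lowest relative homotopy group of a $\TQ$-equivalence is perfect. In positive degrees a version of Bass's Nakayama lemma then kills it. In degree zero the problem is not linear, and we solve it by a well-founded induction on words of operators (Proposition \ref{prop:nakayama}(b)). Basic Assumption \ref{assumption} is in force in all statements.

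\begin{thm}[T-nilpotent $\TQ$-Whitehead theorem]
\label{MainTheorem}
Let $\capR,\capO$ be connective, and let $f\colon X\to Y$ be a map of connective $\capO$-algebras.
\begin{itemize}
\item[(a)] Suppose $X$ is hypocentral and $Y$ is T-nilpotent; for instance, both may be T-nilpotent. For each $k\geq 0$, the map $f$ is $k$-connected if and only if $\TQ(f)$ is. In particular, $f$ is a weak equivalence if and only if $\TQ(f)$ is.
\item[(b)] Suppose $X$ is homotopy pro-nilpotent and $Y$ is hypocentral. Then $f$ is a weak equivalence if and only if $\TQ(f)$ is.
\end{itemize}
\end{thm}

Part (a) contains the relative Hurewicz theorem \cite[1.9(a)]{HH} and the connective case of \cite[1.1]{CH}. Part (b) contains the connective case of Zhang's theorem, by Proposition \ref{prop:local}. Among conditions on $\pi_0$, T-nilpotence is exactly the right one.

\begin{thm}[Converse to the T-nilpotent $\TQ$-Whitehead theorem]
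\label{thm:converse}
Let $\capR,\capO$ be connective, and let $A$ be the $\pi_0\capO$-algebra $\pi_0$ of some connective $\capO$-algebra. The following are equivalent:
\begin{itemize}
\item[(i)] every $\TQ$-equivalence between connective $\capO$-algebras with $\pi_0\cong A$ is a weak equivalence;
\item[(ii)] every connective $\capO$-algebra with $\pi_0\cong A$ is T-nilpotent.
\end{itemize}
If $\capO$ is a non-unital $E_k$ operad, $1\leq k\leq\infty$, they are also equivalent to:
\begin{itemize}
\item[(iii)] for every sequence $a_1,a_2,\dots$ in the ring $A$ there is an $r$ with $a_1a_2\cdots a_r=0=a_r\cdots a_2a_1$.
\end{itemize}
\end{thm}

Unlike the theorems of \cite{CH, Zhang}, Theorem \ref{MainTheorem} assumes connectivity, and part (a) is false without it (Remark \ref{rem:sharp}). For associative ring spectra we prove an unbounded analog, with a module-theoretic hypothesis (Theorem \ref{thm:associative}). For a general operad we do not have one. What we prove in that generality is the following extension of Zhang's theorem, which is a short consequence of his locality result.

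For a regular cardinal $\kappa$, let $\Nk$ be the smallest class of $\capO$-algebras that contains the nilpotent ones and is closed under weak equivalences, small homotopy limits, and $\kappa$-filtered homotopy colimits. Call a map \emph{$\kappa$-presented} if it is a homotopy cobase change of a map between $\kappa$-compact $\capO$-algebras.

\begin{thm}[Ind-pro-nilpotent $\TQ$-Whitehead theorem]
\label{thm:ind}
Let $\capR,\capO$ be arbitrary, and let $f\colon X\to Y$ be a $\kappa$-presented map of $\capO$-algebras. Suppose that $X\in\Nk$ and that each nonzero class in $\pi_*Y$ has nonzero image under some map from $Y$ to an algebra in $\Nk$. Then $f$ is a weak equivalence if and only if $\TQ(f)$ is.
\end{thm}

Every map is $\kappa$-presented for large $\kappa$, so this contains the Whitehead theorems of \cite{CH, Zhang} in full. For $\kappa=\omega$ it applies to all filtered colimits of nilpotent algebras, including the non-local ones of Theorem \ref{thm:nonlocal}.

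Our notation for operads and bar constructions follows \cite{HH}.

\section{T-nilpotent structured ring spectra}

We impose the cofibrancy condition used in \cite{CH, HH, Zhang}.

\begin{assumption}
\label{assumption}
Each $\capO[t]$ is flat stable cofibrant, and the unit $\capR\to\capO[1]$ is a flat stable cofibration of $\capR$-modules.
\end{assumption}

All smash products, limits, colimits, and mapping spaces below are derived, and $\wedge$ means $\wedge_\capR$. The \emph{cofiber} of a map of $\capO$-algebras is taken in $\capR$-modules. A module is \emph{$n$-connective} if its homotopy groups vanish below degree $n$, and a map is \emph{$n$-connected} if its cofiber is $(n+1)$-connective.

We recall some standard facts from \cite{HH}. The free $\capO$-algebra on an $\capR$-module $V$ is
\[
  \capO(V)\simeq\bigvee_{t\geq 1}\bigl(\capO[t]\wedge V^{\wedge t}\bigr)_{h\Sigma_t}.
\]
Limits, filtered colimits, and realizations of $\capO$-algebras are computed in $\capR$-modules. Let $\tau_m\capO$ be the operad obtained from $\capO$ by collapsing the terms of arity greater than $m$. The functor $\TQ$, with values in $\capO[1]$-modules, is left adjoint to restriction along $\capO\to\tau_1\capO$, and $\TQ(\capO(V))\simeq\capO[1]\wedge V$. The unit is the Hurewicz map $X\to\TQ(X)$. By \cite[4.10]{HH} it is naturally equivalent to
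\begin{align}
\label{eq:bar}
  |\BAR(\capO,\capO,X)|\longrightarrow|\BAR(\tau_1\capO,\capO,X)|,
\end{align}
where $\BAR(N,\capO,X)$ has $N\circ\capO^{\circ s}\circ(X)$ in simplicial degree $s$.

An $\capO$-algebra is \emph{nilpotent} if it is restricted from a $\tau_m\capO$-algebra for some $m$. It is \emph{homotopy pro-nilpotent} if it is weakly equivalent to a small homotopy limit of nilpotent algebras. An algebra $W$ is \emph{$\TQ$-local} if $\Map(-,W)$ takes $\TQ$-equivalences to weak equivalences. We use the main theorem of \cite{Zhang}, which builds on the retract theorem of \cite{CH}.

\begin{prop}[Zhang]
\label{prop:zhang}
Every homotopy pro-nilpotent $\capO$-algebra is $\TQ$-local.
\end{prop}

\begin{defn}
\label{defn:T}
Let $X$ be an $\capO$-algebra. An \emph{elementary operator} of $X$ is an expression
\[
  \theta=\mu(a_1,\dots,a_{i-1},-,a_{i+1},\dots,a_t),
  \qquad t\geq 2,\quad \mu\in\pi_0\capO[t],\quad a_j\in\pi_0X.
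\]
It acts additively on each $\pi_nX$. Let $M$ be an abelian group on which each elementary operator acts additively.
\begin{itemize}
\item $M$ is \emph{perfect} if it is generated by the elements $\theta(m)$, where $\theta$ is elementary and $m\in M$.
\item $M$ is \emph{T-nilpotent} if for every sequence $\theta_1,\theta_2,\dots$ of elementary operators there is an $r$ with $\theta_1\theta_2\cdots\theta_rM=0$. Here $\theta_r$ is applied first.
\end{itemize}
We call $X$ \emph{T-nilpotent} if every $\pi_nX$ is T-nilpotent. We call $X$ \emph{hypocentral} if no $\pi_nX$ has a nonzero perfect subgroup that is stable under the elementary operators.
\end{defn}

\begin{rem}
A composite of $r$ elementary operators comes from an operation of arity at least $r+1$, so nilpotent algebras are T-nilpotent. So are $0$-connected algebras, whose elementary operators vanish.

Let $\Gamma_r\subset\pi_nX$ be generated by the images of all $r$-fold composites. A perfect subgroup lies in every $\Gamma_r$. Hence $X$ is hypocentral if it is residually nilpotent, meaning that $\bigcap_r\Gamma_r=0$ for each $n$. Free algebras are examples.
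\end{rem}

Write $(\pi_0X)^2$ for the subgroup generated by the elements $\mu(a_1,\dots,a_t)$ with $t\geq 2$, $\mu\in\pi_0\capO[t]$, and $a_j\in\pi_0X$. Part (a) of the next proposition is the argument of \cite{Bass}, and part (b) is its nonlinear counterpart.

\begin{prop}
\label{prop:nakayama}
Let $X$ be an $\capO$-algebra.
\begin{itemize}
\item[(a)] A group $M$ as in Definition \ref{defn:T} that is both perfect and T-nilpotent is zero. In particular, T-nilpotent algebras are hypocentral.
\item[(b)] Suppose $A=\pi_0X$ is T-nilpotent. If $B\subset A$ is a $\pi_0\capO$-subalgebra with $A=B+A^2$, then $B=A$.
\end{itemize}
\end{prop}

\begin{proof}
By a \emph{word} we mean a possibly empty composite of elementary operators.

(a) If $w$ is a word with $wM\neq 0$, then $w\theta M\neq 0$ for some elementary $\theta$, because $M$ is perfect. If $M\neq0$, we can therefore start from the empty word and build a sequence that contradicts T-nilpotence.

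(b) Call a word $w$ \emph{good} if $w(A)=w(B)$. We claim that $w$ is good whenever $w\theta$ is good for every elementary $\theta$.

Consider an element $\mu(a_1,\dots,a_t)$ with $t\geq 2$. Since the word $w\mu(-,a_2,\dots,a_t)$ is good, there is $b_1\in B$ with
\[
  w\mu(a_1,a_2,\dots,a_t)=w\mu(b_1,a_2,\dots,a_t).
\]
The word $w\mu(b_1,-,a_3,\dots,a_t)$ is also good, so we may next replace $a_2$ by some $b_2\in B$. After $t$ steps,
\[
  w\mu(a_1,\dots,a_t)=w\mu(b_1,\dots,b_t)\in w(B).
\]
Thus $w(A^2)\subset w(B)$, and the claim follows from $A=B+A^2$.

If $B\neq A$, the empty word is not good. The claim then gives a sequence $\theta_1,\theta_2,\dots$ for which no $\theta_1\cdots\theta_r$ is good. But one of these words is zero on $A$, and such a word is good.
\end{proof}

We next describe a supply of $\TQ$-equivalences. Testing locality on them amounts to solving systems of equations, an idea used for groups in \cite{FOS}.

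Let $Y$ be an $\capO$-algebra, let $V=\bigvee_\lambda\Sigma^n\capR$, and put $Z=Y\amalg\capO(V)$, with generators $v_\lambda\in\pi_nZ$. A homotopy class of maps $Z\to W$ is the same as a homotopy class of maps $Y\to W$ together with a choice of image in $\pi_nW$ for each $v_\lambda$.

\begin{prop}
\label{prop:substitution}
Let $g\colon Z\to Z$ restrict to the inclusion on $Y$ and send $v_\lambda$ to $v_\lambda-d_\lambda$, where each $d_\lambda$ is a finite sum of values of operations of arity at least $2$. Then $g$ is a $\TQ$-equivalence.
\end{prop}

\begin{proof}
We have $\TQ(Z)\simeq\TQ(Y)\vee(\capO[1]\wedge V)$, and the second summand is the free $\capO[1]$-module on the Hurewicz images of the $v_\lambda$. The Hurewicz map kills each $d_\lambda$, since its target is a $\tau_1\capO$-algebra. Hence $\TQ(g)$ is homotopic to the identity.
\end{proof}

\begin{prop}
\label{prop:local}
Every $\TQ$-local algebra, and hence every homotopy pro-nilpotent algebra, is hypocentral.
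\end{prop}

\begin{proof}
Let $Y$ be $\TQ$-local and let $N\subset\pi_nY$ be perfect. For each $x\in N$, choose a finite expression $x=\sum_j\theta_{x,j}(x_j)$ with $x_j\in N$. Form $Z$ with one generator $v_x$ for each $x\in N$, and define $g$ by
\[
  v_x\longmapsto v_x-\sum_j\theta_{x,j}(v_{x_j}).
\]
Let $h,h_0\colon Z\to Y$ be the identity on $Y$, with $h(v_x)=x$ and $h_0(v_x)=0$. Then $hg\simeq h_0g$. Since $g$ is a $\TQ$-equivalence and $Y$ is local, $h\simeq h_0$. Hence $N=0$.
\end{proof}

The following theorem shows that Theorem \ref{MainTheorem}(a) is not a case of the Whitehead theorem for $\TQ$-local algebras. For $\mu\in\pi_0\capO[2]$, put $\mu_1=\mu$ and $\mu_{j+1}=\mu(\mu_j,\mu_j)$, so that $\mu_j\in\pi_0\capO[2^j]$.

\begin{thm}[Non-locality theorem]
\label{thm:nonlocal}
Let $\capR,\capO$ be connective, and suppose there is a $\mu\in\pi_0\capO[2]$ with $\mu_j\neq 0$ for all $j$. Then there is a connective T-nilpotent $\capO$-algebra that is a filtered colimit of nilpotent algebras and is not $\TQ$-local. In particular, it is not homotopy pro-nilpotent.
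\end{thm}

The hypothesis holds for the $E_k$ operads, $1\leq k\leq\infty$, over any nonzero connective $\capR$. It also holds for the rational Lie operad.

We now prove Theorems \ref{MainTheorem}, \ref{thm:converse}, and \ref{thm:nonlocal}, assuming in each proof that $\capR,\capO$ are connective. Let $f\colon X\to Y$ be a map of $\capO$-algebras with cofiber $C$. The action maps on $X$ and $Y$ induce maps
\begin{align}
\label{eq:action}
  \capO[t]\wedge X^{\wedge(i-1)}\wedge C\wedge X^{\wedge(t-i)}\longrightarrow C.
\end{align}
Thus the elementary operators of $X$ act on $\pi_*C$, compatibly with the long exact sequence
\[
  \cdots\to\pi_nX\to\pi_nY\to\pi_nC\to\pi_{n-1}X\to\cdots,
\]
where they act on $\pi_*Y$ through $f$.

\begin{prop}
\label{prop:bottom}
Let $\capR,\capO,X,Y$ be connective, and let $D$ be the cofiber of $\TQ(f)$. If $C$ is $n$-connective for some $n\geq0$, then so is $D$. If moreover $\pi_nD=0$, then
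\begin{itemize}
\item[(a)] $\pi_0Y=f_*(\pi_0X)+(\pi_0Y)^2$ when $n=0$;
\item[(b)] $\pi_nC$ is perfect when $n\geq 1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\capO^{>1}\subset\capO$ be the right $\capO$-module of terms of arity at least $2$. By \eqref{eq:bar} there is a cofiber sequence
\[
  |E_\bullet|\longrightarrow C\longrightarrow D,
\]
where $E_\bullet$ is the cofiber of $\BAR(\capO^{>1},\capO,X)\to\BAR(\capO^{>1},\capO,Y)$.

Let $V\to W$ be a map of connective $\capR$-modules with $n$-connective cofiber. Changing one smash factor at a time gives a finite filtration of $W^{\wedge t}/V^{\wedge t}$ with quotients
\begin{align}
\label{eq:layers}
  W^{\wedge(i-1)}\wedge(W/V)\wedge V^{\wedge(t-i)},\qquad 1\leq i\leq t.
\end{align}
These are $n$-connective. It follows that $\capO$ and $\capO^{>1}$, applied to $V\to W$, again give maps of connective modules with $n$-connective cofiber. By induction every $E_s$ is $n$-connective. Hence $|E_\bullet|$ and $D$ are $n$-connective, and $\pi_nE_0\to\pi_n|E_\bullet|$ is surjective.

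Now suppose $\pi_nD=0$. Then $\pi_nE_0\to\pi_nC$ is surjective. This map is induced by the action maps, and
\[
  E_0\simeq\bigvee_{t\geq2}\bigl(\capO[t]\wedge(Y^{\wedge t}/X^{\wedge t})\bigr)_{h\Sigma_t}.
\]
The map to homotopy orbits is surjective on the lowest homotopy group. So $\pi_nC$ is generated by the images of the groups
\[
  \pi_0\capO[t]\otimes\pi_n(Y^{\wedge t}/X^{\wedge t}),\qquad t\geq 2,
\]
where tensor products are over $\pi_0\capR$.

For $n=0$, the group $\pi_0(Y^{\wedge t}/X^{\wedge t})$ is a quotient of $(\pi_0Y)^{\otimes t}$, and $\pi_0C=\pi_0Y/f_*(\pi_0X)$. This gives (a).

For $n\geq 1$, the map $\pi_0X\to\pi_0Y$ is surjective. Therefore
\[
  X^{\wedge(i-1)}\wedge C\wedge X^{\wedge(t-i)}\longrightarrow
  Y^{\wedge(i-1)}\wedge C\wedge X^{\wedge(t-i)}
\]
is surjective on $\pi_n$. Its target is the $i$-th quotient \eqref{eq:layers}, and it lifts to the $i$-th filtration stage $(Y^{\wedge i}\wedge X^{\wedge(t-i)})/X^{\wedge t}$. By induction on $i$, the group $\pi_n(Y^{\wedge t}/X^{\wedge t})$ is generated by the images of
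\[
  (\pi_0X)^{\otimes(i-1)}\otimes\pi_nC\otimes(\pi_0X)^{\otimes(t-i)},\qquad 1\leq i\leq t.
\]
On these classes the map to $\pi_nC$ is given by \eqref{eq:action}, that is, by elementary operators. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
(a) If $f$ is $k$-connected, then so is $\TQ(f)$ by Proposition \ref{prop:bottom}. Conversely, suppose $\pi_nD=0$ for $n\leq k$. We show by induction that $\pi_nC=0$ for $0\leq n\leq k$.

For $n=0$, Propositions \ref{prop:bottom}(a) and \ref{prop:nakayama}(b) show that $\pi_0X\to\pi_0Y$ is surjective, so $\pi_0C=0$.

Let $1\leq n\leq k$ and suppose $C$ is $n$-connective. By Proposition \ref{prop:bottom}(b), $\pi_nC$ is perfect. Its image in $\pi_{n-1}X$ is a perfect subgroup stable under the elementary operators, and so vanishes because $X$ is hypocentral. Hence $\pi_nC$ is a quotient of $\pi_nY$, and is therefore T-nilpotent. Proposition \ref{prop:nakayama}(a) gives $\pi_nC=0$.

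(b) Weak equivalences are $\TQ$-equivalences, so suppose that $f$ is a $\TQ$-equivalence. By Proposition \ref{prop:zhang} there is a map $q\colon Y\to X$ with $qf\simeq\id$. Then $q$ is a $\TQ$-equivalence and is surjective on homotopy groups. Its cofiber $C'$ is thus $1$-connective, and each $\pi_nC'\to\pi_{n-1}Y$ is injective.

If $C'$ were nontrivial, Proposition \ref{prop:bottom}(b), applied to $q$, would show that its lowest nonzero homotopy group is perfect. This is impossible because $Y$ is hypocentral. So $q$, and hence $f$, is a weak equivalence.
\end{proof}

The next proof adapts the substitution $v_i\mapsto v_i-a_iv_{i+1}$ that Bass \cite{Bass} uses for free modules.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Theorem \ref{MainTheorem}(a) shows that (ii) implies (i).

Assume (i). Let $Y$ be connective with $\pi_0Y\cong A$, and let $\theta_1,\theta_2,\dots$ be elementary operators of $Y$. Given $n\geq0$, we must find $r$ with $\theta_1\cdots\theta_r\pi_nY=0$.

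We may assume $n\geq 1$. Indeed, smashing $Y$ over the sphere spectrum with the square-zero commutative ring spectrum $S\vee S^1$ gives a connective $\capO$-algebra with the same $\pi_0$. Its $\pi_1$ contains $\pi_0Y$ as a summand, compatibly with the elementary operators.

Let $V=\bigvee_{i\geq 1}\Sigma^n\capR$ and $Z=Y\amalg\capO(V)$. The map $Y\to Z$ is the realization of the maps
\[
  \capO(W_s)\to\capO(W_s\vee V),\qquad W_s=\capO^{\circ s}\circ(Y),
\]
whose cofibers are $n$-connective. It also has a retraction. So $Z$ is connective and $\pi_0Z\cong A$.

Define $g\colon Z\to Z$ by the inclusion on $Y$ and by $v_i\mapsto v_i-\theta_iv_{i+1}$. By Proposition \ref{prop:substitution} and (i), $g$ is a weak equivalence. Hence $v_1=g_*(z)$ for some $z\in\pi_nZ$. Since $Z$ is the sequential colimit of the algebras $Z_r$ obtained by adjoining only $v_1,\dots,v_r$ to $Y$, the class $z$ comes from some $Z_r$.

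For $y\in\pi_nY$, let $h_y\colon Z\to Y$ be the identity on $Y$, with
\[
  h_y(v_i)=
  \begin{cases}
    \theta_i\theta_{i+1}\cdots\theta_r(y), & i\leq r,\\
    y, & i=r+1,\\
    0, & i>r+1.
  \end{cases}
\]
Then $h_yg$ is the identity on $Y$ and sends $v_1,\dots,v_r$ to zero. Its restriction to $Z_r$ is therefore independent of $y$ up to homotopy. Consequently
\[
  \theta_1\cdots\theta_r(y)=h_y(v_1)=(h_yg)_*(z)=(h_0g)_*(z)=h_0(v_1)=0
\]
for every $y$. This proves (ii).

Finally, let $\capO$ be a non-unital $E_k$ operad. Left and right multiplication by an element of $A$ are elementary operators. Applying (ii) in degree zero to the two resulting sequences gives (iii).

Conversely, assume (iii). Every elementary operator is a finite sum of operators of the forms $x\mapsto ax$, $x\mapsto xb$, and $x\mapsto axb$, with $a,b\in A$. An infinite sequence of operators of these forms has infinitely many left factors or infinitely many right factors, so by (iii) its composites eventually vanish. Given a sequence of finite sums, consider the finite initial choices of summands whose composite is nonzero. They form a finitely branching tree with no infinite path, which is finite by K\"onig's lemma. This proves (ii).
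\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlocal}]
For $j\geq 1$, let $X_j$ be the free $\tau_{2^j}\capO$-algebra on degree-zero generators $x_w$, one for each binary string $w$ of length $j$. It is a connective nilpotent $\capO$-algebra. The summand of $X_j$ in which each generator occurs exactly once is $\capO[2^j]$. Hence $\mu_j$, evaluated on the $x_w$ in lexicographic order, is a nonzero element $e_j\in\pi_0X_j$.

Let $X$ be the colimit of the products $X_1\times\dots\times X_j$ along the maps $(\id,0)$. Then $\pi_*X=\bigoplus_j\pi_*X_j$, with operations computed componentwise.

Let $\theta_1,\theta_2,\dots$ be elementary operators of $X$. The operator $\theta_1$ has at least one fixed input, and that input has finite support. So there is an $m$ such that $\theta_1$ vanishes on $\pi_*X_j$ for all $j>m$. On the remaining summands, $\theta_1\cdots\theta_r$ vanishes once $r\geq 2^m$. Thus $X$ is T-nilpotent.

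Let $F$ be the free $\capO$-algebra on degree-zero generators $v_w$ indexed by all finite binary strings. By Proposition \ref{prop:substitution} with $Y=*$, the map $g\colon F\to F$ given by $v_w\mapsto v_w-\mu(v_{w0},v_{w1})$ is a $\TQ$-equivalence. Put $x_\emptyset=0$. If $X$ were $\TQ$-local, the map $F\to X$ with $v_w\mapsto x_w$ would factor through $g$ up to homotopy. There would then be elements $y_w\in\pi_0X$ with
\[
  y_w=x_w+\mu(y_{w0},y_{w1})\qquad\text{for all $w$}.
\]
Take components in $\pi_0X_j$. The component of $x_w$ is zero unless $w$ has length $j$. If $w$ is longer than $j$, iterating the equation expresses the component of $y_w$ as the value of an operation of arbitrarily large arity, so it is zero. If $w$ has length $j$, the component of $y_w$ is therefore $x_w$. It follows that the component of $y_\emptyset$ is $e_j\neq0$. This holds for every $j$, which is impossible in a direct sum.
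\end{proof}

\begin{rem}
\label{rem:sharp}
The hypotheses of Theorem \ref{MainTheorem}(a) cannot be relaxed in the following ways.

It is not enough that both algebras be hypocentral. The self-map $v\mapsto v-v^2$ of the free associative algebra on a degree-zero class is a $\TQ$-equivalence, but for nonzero $\capR$ it is not surjective on $\pi_0$.

It is not enough that $\pi_0$ be locally nilpotent. The ideal $(t_1,t_2,\dots)$ in $\mathbb{Q}[t_1,t_2,\dots]/(t_1^2,t_2^2,\dots)$ is a union of nilpotent subrings, but it fails condition (iii) of Theorem \ref{thm:converse}.

Connectivity cannot be dropped. Let $X$ be the non-unital $E_\infty$ algebra of reduced mod $p$ cochains on $B\mathbb{Z}/p$. It is nontrivial, and it is T-nilpotent because $\pi_0X=0$. By \cite[Section 6]{Mandell}, $X$ is the cofiber, in $E_\infty$ algebras, of the self-map $v\mapsto v-P^0v$ of the free algebra on a class of cohomological degree one. That map is a $\TQ$-equivalence, so $\TQ(X)\simeq*$.
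\end{rem}

We close with the two results that need no connectivity. From now on $\capR$ and $\capO$ are arbitrary.

\begin{proof}[Proof of Theorem \ref{thm:ind}]
Suppose $f$ is a $\TQ$-equivalence, and write it as a cobase change of a map $f_0\colon A\to B$ between $\kappa$-compact algebras. Since $\TQ$ preserves pushouts, $\TQ(f_0)$ and $\TQ(f)$ have equivalent cofibers. So $f_0$ is a $\TQ$-equivalence.

Consider the algebras $W$ for which $\Map(B,W)\to\Map(A,W)$ is a weak equivalence. They include the nilpotent algebras by Proposition \ref{prop:zhang}. They are closed under limits, and under $\kappa$-filtered colimits because $A$ and $B$ are $\kappa$-compact. So they include all of $\Nk$. By base change, $\Map(Y,W)\to\Map(X,W)$ is a weak equivalence for every $W\in\Nk$.

Taking $W=X$ gives $q\colon Y\to X$ with $qf\simeq\id$. If $u\colon Y\to W$ is any map with $W\in\Nk$, then $ufqf\simeq uf$, and so $ufq\simeq u$. Thus for $y\in\pi_*Y$, every such $u$ kills $y-f_*q_*(y)$, which is therefore zero. Hence $q_*$ is inverse to $f_*$. The other implication is immediate.
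\end{proof}

Now let $\capO$ be the non-unital associative operad, and write $X^+=\capR\vee X$ for the augmented $\capR$-algebra associated to an $\capO$-algebra $X$. Borrowing a notion from \cite{DGI}, call $X$ \emph{cellular} if, both as a left and as a right $X^+$-module, it lies in the localizing subcategory generated by $\capR$.

A nilpotent $X$ is cellular: the images of the point-set multiplications $X^{\wedge j}\to X$ form a finite filtration by ideals, and $X$ acts trivially on the quotients. A colimit of finite products of nilpotent algebras $X_j$, formed as in the proof of Theorem \ref{thm:nonlocal}, is also cellular, since as a module it is the wedge of the $X_j$. So cellular algebras need not be $\TQ$-local.

\begin{thm}[Cellular $\TQ$-Whitehead theorem]
\label{thm:associative}
Let $\capR$ be any commutative ring spectrum and let $\capO$ be the non-unital associative operad. A map $f\colon X\to Y$ between cellular $\capO$-algebras is a weak equivalence if and only if $\TQ(f)$ is.
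\end{thm}

\begin{proof}
Suppose $f$ is a $\TQ$-equivalence, and put $A=X^+$ and $B=Y^+$. By \cite{BM} there is a natural equivalence $\capR\wedge_A\capR\simeq\capR\vee\Sigma\TQ(X)$. Hence $\capR\wedge_A\capR\to\capR\wedge_B\capR$ is a weak equivalence.

Let $N$ be a right $B$-module with $N\wedge_B\capR\simeq*$. The left $B$-modules $M$ with $N\wedge_BM\simeq*$ form a localizing subcategory containing $\capR$. It contains $Y$ by cellularity, and hence contains $B$. So $N\simeq*$.

Apply this to the cofiber of the right $B$-module map $\capR\wedge_AB\to\capR$. It follows that this map is a weak equivalence. The composite $\capR\wedge_AA\to\capR\wedge_AB\to\capR$ is the identity, so $\capR\wedge_A(B/A)\simeq*$. The argument of the previous paragraph, with left and right interchanged and $A$ in place of $B$, now gives $B/A\simeq*$. Thus $f$ is a weak equivalence. The other implication is immediate.
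\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, Finitistic dimension and a homological generalization of semi-primary rings, \emph{Trans. Amer. Math. Soc.} 95 (1960), 466--488.

\bibitem{Basterra} M. Basterra, Andr\'e--Quillen cohomology of commutative $S$-algebras, \emph{J. Pure Appl. Algebra} 144 (1999), 111--143.

\bibitem{BM} M. Basterra and M. A. Mandell, Homology of $E_n$ ring spectra and iterated $THH$, \emph{Algebr. Geom. Topol.} 11 (2011), 939--981.

\bibitem{CH} M. Ching and J. E. Harper, A nilpotent Whitehead theorem for $\TQ$-homology of structured ring spectra, arXiv:1806.09901.

\bibitem{Dror} E. Dror, A generalization of the Whitehead theorem, in \emph{Symposium on Algebraic Topology}, Lecture Notes in Math. 249, Springer, 1971, 13--22.

\bibitem{FOS} E. Dror Farjoun, K. Orr, and S. Shelah, Bousfield localization as an algebraic closure of groups, \emph{Israel J. Math.} 66 (1989), 143--153.

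\bibitem{DGI} W. G. Dwyer, J. P. C. Greenlees, and S. Iyengar, Duality in algebra and topology, \emph{Adv. Math.} 200 (2006), 357--402.

\bibitem{FG} J. Francis and D. Gaitsgory, Chiral Koszul duality, \emph{Selecta Math.} 18 (2012), 27--87.

\bibitem{GKRW} S. Galatius, A. Kupers, and O. Randal-Williams, Cellular $E_k$-algebras, arXiv:1805.07184.

\bibitem{HH} J. E. Harper and K. Hess, Homotopy completion and topological Quillen homology of structured ring spectra, \emph{Geom. Topol.} 17 (2013), 1325--1416.

\bibitem{HZ} J. E. Harper and Y. Zhang, Topological Quillen localization of structured ring spectra, arXiv:1811.06535.

\bibitem{Heuts} G. Heuts, Koszul duality and a conjecture of Francis--Gaitsgory, arXiv:2408.06173.

\bibitem{HSS} M. Hovey, B. Shipley, and J. Smith, Symmetric spectra, \emph{J. Amer. Math. Soc.} 13 (2000), 149--208.

\bibitem{Mandell} M. A. Mandell, $E_\infty$ algebras and $p$-adic homotopy theory, \emph{Topology} 40 (2001), 43--94.

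\bibitem{Quillen} D. Quillen, On the (co-)homology of commutative rings, in \emph{Applications of Categorical Algebra}, Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970, 65--87.

\bibitem{Stallings} J. Stallings, Homology and central series of groups, \emph{J. Algebra} 2 (1965), 170--181.

\bibitem{Zhang} Y. Zhang, Homotopy pro-nilpotent structured ring spectra and topological Quillen localization, arXiv:1902.03500.

\end{thebibliography}

\end{document}
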